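\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The prescribed Jacobian equation and its linearisation for Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

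\begin{abstract}
We compare the equation $\det\nabla u=f$ with its linearisation $\dv u=f$ in the class of Lipschitz maps, in every dimension $d\geq 2$.

We show that the solvability of either equation does not imply that of the other. There are arbitrarily small $C^1$ vector fields $U$ such that $1+\dv U$ is not the Jacobian of a Lipschitz map, and there are $C^1$ diffeomorphisms whose Jacobian is not the divergence of a Lipschitz vector field.

Both facts follow from a classification of the continuous functions $\Phi$ for which $\Phi(\nabla U)$ is always a Jacobian, or always a divergence. As another consequence, the Jacobians of Lipschitz maps do not form a convex set.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Moser \cite{moser} implies that every smooth positive function $f$ on $\R^d$ is locally the Jacobian of a diffeomorphism. His proof reduces the \emph{prescribed Jacobian equation}
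\begin{equation}\label{eq:jac}
\det\nabla u=f
\end{equation}
to its linearisation at the identity. Up to a constant on the right hand side, which does not affect solvability, the linearisation is the \emph{divergence equation}
\begin{equation}\label{eq:div}
\dv u=f.
\end{equation}
The theories of the two equations have run in parallel ever since. If $f$ is positive and H\"older continuous, or just Dini continuous, then both have local solutions of class $C^1$, see Dacorogna--Moser \cite{dm} and Rivi\`ere--Ye \cite{ry}.

The parallel extends to the negative results. Assume from now on that $d\geq 2$. Preiss \cite{preiss} and McMullen \cite{mcmullen} found bounded functions $f$ for which \eqref{eq:div} has no Lipschitz solution (see also \cite{bb}). Burago--Kleiner \cite{bk} and McMullen \cite{mcmullen} found functions $f$, bounded away from $0$ and $\infty$, for which \eqref{eq:jac} has no bi-Lipschitz solution, and deduced that some separated nets are not bi-Lipschitz equivalent to a lattice. Dymond--Kalu\v za--Kopeck\'a \cite{dkk} extended this to generic continuous densities and to noninjective maps, and Tak\'a\v c \cite{takac} proved that even the convex hull of the Jacobians of $L$-Lipschitz maps is a small subset of $L^\infty$.

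These results say that each equation fails for \emph{some} right hand side. They leave open whether the two equations fail for the \emph{same} right hand sides, and in particular whether Moser's reduction has a counterpart for Lipschitz maps: if $U$ is a vector field with a small Lipschitz constant, is $1+\dv U$ a Jacobian? To our knowledge this has not been decided, nor has the converse, although we do not know of a conjecture in print in either direction. Note that $\dv U$ is a sum of $d$ Jacobians, so no obstruction that applies to sums of Jacobians can give a negative answer.

Our first result is that both implications are false.

\begin{theorem*}(Corollary~\ref{cor:main})
Let $d\geq 2$.
\begin{enumerate}
\item There are compactly supported vector fields $U$ on $\R^d$, of arbitrarily small $C^1$ norm, such that $1+\dv U$ is not the Jacobian of any Lipschitz map.
\item There are $C^1$ diffeomorphisms $U$ of $\R^d$, arbitrarily $C^1$-close to the identity, such that $\det\nabla U$ is not the divergence of any Lipschitz vector field, and $\frac12(1+\det\nabla U)$ is not the Jacobian of any Lipschitz map.
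\end{enumerate}
\end{theorem*}

\noindent The Lipschitz maps in this statement need not be injective, they satisfy no boundary condition, and their Lipschitz constant may be arbitrarily large.

The last assertion shows that a sum of two Jacobians of Lipschitz maps need not be a Jacobian. This may be compared with the question of Coifman--Lions--Meyer--Semmes \cite{clms}, who wrote each function in the Hardy space $\mathcal H^1(\R^2)$ as a series of Jacobians of maps with gradient in $L^2$ and asked whether one term suffices. Our methods say nothing about that question.

The functions $1+\dv U$ and $\det\nabla U$ are both of the form $\Phi(\nabla U)$. Our second result determines all expressions of this form for which either equation can be solved. Let $Q=(0,1)^d$, and let $\Phi$ be a continuous function on the space $\R^{m\times d}$ of $m\times d$ matrices.

\begin{theorem*}(Theorem~\ref{thm:main} and Corollary~\ref{cor:generic})
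\begin{enumerate}
\item Assume that there is no ball on which $\Phi(N)=\det(B+AN)$ for constant matrices $A$ and $B$. Then for a residual set of maps $U\in C^1(\overline Q,\R^m)$, the equation $\det\nabla u=\Phi(\nabla U)$ has no Lipschitz solution on any nonempty open subset of $Q$.
\item Assume that there is no ball on which $\Phi$ is affine. Then the same holds for the equation $\dv u=\Phi(\nabla U)$.
\end{enumerate}
\end{theorem*}

\noindent In the excluded cases there is a solution of the form $u(x)=Bx+AU(x)$. So the only expressions that always give a solvable equation are the evident ones.

The main step is the planar case of the first statement, which occupies Section~\ref{s:plane}. If solutions exist with a uniform Lipschitz constant, we produce a compact set of pairs $(N,M)$ of values of $(\nabla U,\nabla u)$ which is stable under adding fine oscillations to $U$. Let $S(N,\xi)$ be the largest value of $|M\xi|^2$ over this set, for given $N$ and $\xi$. For oscillations in most directions, $u$ can adjust its Jacobian without changing $|M\xi|$ to first order. There are two directions in which it cannot, and each imposes a differential equation on $S$. These equations are compatible only when $\Phi$ is a determinant. In Section~\ref{s:higher} we reduce the general case to the planar one, and in Section~\ref{s:div} we treat the divergence equation, which is much easier.

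Several ingredients come from elsewhere. The idea of looking at places of almost maximal stretch is that of \cite{bk,mcmullen}. Iterated oscillations are used to disprove endpoint estimates for linear operators in \cite{ornstein,cfm,kk}, and Section~\ref{s:div} is in the same spirit. The measures of Definition~\ref{def:response} are two-scale Young measures as in \cite{e}, and the passage to the limit in Proposition~\ref{prop:variation} is the usual one in the theory of viscosity solutions, see \cite{bs}.

\subsection{Notation}

We write $|N|$ for the Euclidean norm of a matrix, $N:N'$ for the associated scalar product and $\|N\|$ for the operator norm. Balls are Euclidean, and open unless otherwise stated. The matrix $a\otimes\theta$ maps $\xi$ to $(\theta\cdot\xi)a$. The cofactor matrix of $M$ satisfies $(\cof M)M^T=(\det M)I$. For $\xi\in\R^2$ we denote by $\xi^\perp$ its anticlockwise rotation by a right angle, and we set $\T^2=\R^2/\Z^2$.

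Equations involving derivatives of Lipschitz maps are understood almost everywhere. When we extract a uniformly convergent subsequence from a sequence of $L$-Lipschitz maps, we first normalise the maps by adding constants.

A \emph{null Lagrangian} on $\R^{m\times d}$ is a linear combination of the constant function $1$ and of the minors of all orders. We will use two classical facts, for which we refer to \cite[Chapters~5 and~8]{dacorogna}.
\begin{enumerate}
\item[(N1)] A function on $\R^{m\times d}$ is a null Lagrangian if and only if it is affine on every line whose direction has rank~$1$.
\item[(N2)] If $\Phi$ is a null Lagrangian and $U_i\to U$ uniformly on $Q$ with bounded Lipschitz constants, then $\Phi(\nabla U_i)\to\Phi(\nabla U)$ weakly$^*$ in $L^\infty(Q)$.
\end{enumerate}

\section{Uniformly solvable functions}\label{s:uniform}

In this section we introduce the property that we are going to classify, and we relate it to the behaviour of a generic $C^1$ map. We treat the two equations together, by letting $\Psi$ denote either the determinant or the trace on $\R^{d\times d}$.

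Let $\mathcal R_L$ be the set of functions $\Psi(\nabla u)$, for $u\colon Q\to\R^d$ an $L$-Lipschitz map. By (N2) and the Arzel\`a--Ascoli theorem, $\mathcal R_L$ is closed under weak$^*$ limits of sequences.

\begin{definition}\label{def:solvable}
Let $\Omega\subset\R^{m\times d}$ be a ball. A smooth map $U\colon\R^d\to\R^m$ is \emph{admissible} if each of its derivatives of positive order is bounded, and $\nabla U$ takes values in a compact subset of $\Omega$.

A continuous function $\Phi$ is \emph{uniformly solvable} for $\Psi$ on $\Omega$ if there is a constant $L$ such that $\Phi(\nabla U)|_Q\in\mathcal R_L$ for all admissible $U$. Once $L$ is fixed, by a \emph{solution for $U$} we mean an $L$-Lipschitz map $u\colon Q\to\R^d$ with $\Psi(\nabla u)=\Phi(\nabla U)$.
\end{definition}

\begin{remark}\label{rem:rotation}
Uniform solvability is inherited by smaller balls. After translating and rescaling, one may replace $Q$ by any nonempty bounded open set without changing $L$. In particular, the notion does not depend on the choice of positively oriented orthonormal coordinates on $\R^d$.
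\end{remark}

We will twice need to insert a small copy of one map into another.

\begin{lemma}\label{lem:insert}
For every $\eps>0$ there is $\lambda>0$ with the following property. Let $D\subset\R^{m\times d}$ be a closed ball of radius $\rho$. Let $U$ be smooth with $\nabla U\in D$ on the ball $B(x_0,r)$, and let $V$ be smooth with $\nabla V\in D$ on $\R^d$. Then there is a smooth map $W$, equal to $U$ outside a compact subset of $B(x_0,r)$, such that
\[
|W-U|\leq 2\rho r\quad\text{and}\quad\dist(\nabla W,D)\leq 2\rho\eps\quad\text{on }B(x_0,r),
\]
and such that $x_0+\lambda rQ\subset B(x_0,r)$ and $\nabla W(x_0+\lambda ry)=\nabla V(y)$ for all $y\in Q$.
\end{lemma}

\begin{proof}
Choose a smooth function $\kappa\colon\R^d\to[0,1]$ with compact support in the unit ball, equal to $1$ near the origin, and with $|x||\nabla\kappa(x)|\leq\eps$. A slowly varying function of $\log|x|$ will do. Take $\lambda$ so small that $\kappa=1$ on $\lambda Q$, and set
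\[
\tilde V(x)=U(x_0)+\lambda r\Big(V\Big(\frac{x-x_0}{\lambda r}\Big)-V(0)\Big),\qquad
W=U+\kappa\Big(\frac{x-x_0}{r}\Big)(\tilde V-U).
\]
On $B(x_0,r)$ we have $|\tilde V-U|\leq 2\rho|x-x_0|$. Hence $\nabla W$ differs by at most $2\rho\eps$ from a convex combination of $\nabla U$ and $\nabla\tilde V$.
\end{proof}

\begin{proposition}\label{prop:baire}
Assume that there is no ball on which $\Phi$ is uniformly solvable for~$\Psi$. Then for a residual set of maps $U\in C^1(\overline Q,\R^m)$, the equation $\Psi(\nabla u)=\Phi(\nabla U)$ has no Lipschitz solution on any nonempty open subset of $Q$.
\end{proposition}

\begin{proof}
Fix an integer $L$ and an open cube $Q'\subset Q$ with rational vertices, and let $E$ be the set of all $U$ for which there is an $L$-Lipschitz solution on $Q'$. This set is closed by (N2), so it is enough to show that its interior is empty.

Suppose that $E$ contains a neighbourhood of a smooth map $U_0$. Choose $x_0\in Q'$, let $\Omega$ be the ball of radius $\rho$ centred at $\nabla U_0(x_0)$, and choose $r<1$ such that $B(x_0,r)\subset Q'$ and $\nabla U_0\in\Omega$ on $B(x_0,r)$. Given an admissible $V$, apply Lemma~\ref{lem:insert} with $D=\overline\Omega$ and $\eps=1$. The resulting map satisfies $|W-U_0|\leq2\rho$ and $|\nabla W-\nabla U_0|\leq 4\rho$. If $\rho$ is small enough, then $W\in E$ for every $V$. Restricting a solution for $W$ to $x_0+\lambda rQ$ and rescaling gives an $L$-Lipschitz solution for $V$ on $Q$. So $\Phi$ is uniformly solvable on $\Omega$, a contradiction.
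\end{proof}

We conclude by recalling the description of null Lagrangians by alternating forms. If $e_1,\dots,e_d$ is the standard basis of $\R^d$, the formula
\begin{equation}\label{eq:form}
\Phi(N)=\omega\big((e_1,Ne_1),\dots,(e_d,Ne_d)\big)
\end{equation}
defines a bijection between the alternating $d$-forms $\omega$ on $\R^d\times\R^m$ and the null Lagrangians $\Phi$ on $\R^{m\times d}$.

\begin{definition}
We say that $\Phi$ is \emph{decomposable} if $\Phi(N)=\det(B+AN)$ for some $A\in\R^{d\times m}$ and $B\in\R^{d\times d}$ or, equivalently, if it corresponds under \eqref{eq:form} to a wedge product of $d$ linear forms.
\end{definition}

\begin{example}\label{ex:nondec}
Let $m=d\geq2$ and $c\neq0$. Then neither $c+\tr N$ nor $c+\det N$ is decomposable. Indeed, a decomposable function with value $c$ at the origin can be written as $c\det(I+A'N)$, and its linear part is $c\tr(A'N)$. This forces $A'=c^{-1}I$ in the first case and $A'=0$ in the second. In both cases the terms of degree $d$ disagree.
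\end{example}

\section{The Jacobian equation in the plane}\label{s:plane}

This section is devoted to the proof of the following result.

\begin{proposition}\label{prop:plane}
Let $\Phi$ be a null Lagrangian on $\R^{m\times2}$ that is uniformly solvable for the determinant on some ball $\Omega$. Then $\Phi$ is decomposable.
\end{proposition}

The zero function is decomposable, so after passing to a smaller ball we may assume that $\Phi$ has no zeros on $\overline\Omega$. We fix the constant $L$ of Definition~\ref{def:solvable}, and we adopt the following conventions for the rest of the section.

\begin{notation}
\begin{enumerate}
\item We denote by $K^0$ the compact set
\[
K^0=\{(N,M)\in\overline\Omega\times\R^{2\times2}:\ \|M\|\leq L,\ \det M=\Phi(N)\}.
\]
Since $|M\xi|\geq|\det M||\xi|/L$ on $K^0$, there is $c_0>0$ such that
\begin{equation}\label{eq:lower}
|M\xi|\geq c_0|\xi|\quad\text{for all }(N,M)\in K^0\text{ and }\xi\in\R^2.
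\end{equation}
\item We let $\Omega_0$ be the ball with the same centre as $\Omega$ and half its radius. We fix a smooth function $\chi\colon\R^{m\times2}\to[0,1]$ with compact support in $\Omega$ and equal to $1$ on $\Omega_0$.
\item For each large integer $\ell$ we choose pairwise nonparallel vectors $k_1,\dots,k_\ell\in\Z^2$ such that every line makes an angle of at most $2\pi/\ell$ with one of them, and we set $\theta_j=k_j/|k_j|$. With $e_1,\dots,e_m$ the standard basis of $\R^m$, we define $w=w_\ell\colon\T^2\to\R^m$ by
\[
w(y)=\frac1{\ell^2}\sum_{j=1}^\ell\sum_{\alpha=1}^m\frac{\sin(2\pi\alpha k_j\cdot y)}{2\pi\alpha|k_j|}\,e_\alpha .
\]
\item We set $T(N,y)=N+\chi(N)\nabla w(y)$.
\end{enumerate}
\end{notation}

The frequencies $\pm\alpha k_j$ are all distinct, hence
\begin{equation}\label{eq:w}
|\nabla w|\leq\frac m\ell,\qquad
\int_{\T^2}|\nabla w|^2=\frac m{2\ell^3},\qquad
2\int_{\T^2}\cos(2\pi\alpha k_j\cdot y)\nabla w\,dy=\frac{e_\alpha\otimes\theta_j}{\ell^2}.
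\end{equation}
We take $\ell$ so large that $m/\ell$ is less than the distance from the support of $\chi$ to $\partial\Omega$. Then, as $N$ ranges over a compact subset of $\Omega$, so does $T(N,y)$.

\subsection{A stable set of pairs of gradients}

We first fix $\ell$. The next definition records the way in which $\nabla u$ can react when a rapidly oscillating copy of $w$ is added to $U$.

\begin{definition}\label{def:response}
A \emph{response} at $(N,M)\in K^0$ is a probability measure $\nu$ on the set of pairs $(y,M')\in\T^2\times\R^{2\times2}$ with $\|M'\|\leq L$, such that
\begin{enumerate}
\item[(R1)] the projection of $\nu$ to $\T^2$ is Lebesgue measure,
\item[(R2)] $\int M'\,d\nu=M$,
\item[(R3)] $\int\cos(2\pi k\cdot y)\,M'k^\perp\,d\nu=0$ for all nonzero $k\in\Z^2$.
\end{enumerate}
The response \emph{lies in} a compact set $K'$ if $(T(N,y),M')\in K'$ for $\nu$-almost all $(y,M')$.
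\end{definition}

\begin{lemma}\label{lem:stable}
There is a compact set $K_\ell\subset K^0$, with nonempty fibre over every $N\in\Omega$, such that every point of $K_\ell$ admits a response lying in $K_\ell$.
\end{lemma}

\begin{proof}
Define $K^{n+1}$ to be the set of points of $K^0$ that admit a response lying in $K^n$. The last condition says that $\int\dist\big((T(N,y),M'),K^n\big)\,d\nu=0$, so it passes to weak limits of measures, as do (R1)--(R3). By induction the sets $K^n$ are compact and decreasing.

We claim that for all $n$, every admissible $U$ has a solution $u$ with $(\nabla U,\nabla u)\in K^n$ almost everywhere. For $n=0$ this is our hypothesis. Assume the claim for $n$, and set
\[
U_i(x)=U(x)+\frac1i\,\chi(\nabla U(x))\,w(ix).
\]
Then $\nabla U_i(x)=T(\nabla U(x),ix)+O(1/i)$ uniformly in $x$, and $U_i$ is admissible for large~$i$. Let $u_i$ be a solution for $U_i$ with $(\nabla U_i,\nabla u_i)\in K^n$. After passing to a subsequence, $u_i$ converges uniformly to a map $u$, which is a solution for $U$ by (N2). We may also assume that the images of Lebesgue measure on $Q$ under $x\mapsto(x,ix\bmod\Z^2,\nabla u_i(x))$ converge weakly. Disintegrate the limit as $dx\otimes\nu_x$.

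For almost every $x$, the measure $\nu_x$ is a response at $(\nabla U(x),\nabla u(x))$ lying in $K^n$. Indeed, (R1) follows from the Riemann--Lebesgue lemma and (R2) from the weak convergence of $\nabla u_i$. For (R3), observe that $\cos(2\pi ik\cdot x)$ is constant in the direction $k^\perp$. Hence for every $\zeta\in C_c^\infty(Q)$ we have
\[
\int_Q\zeta\cos(2\pi ik\cdot x)\,\partial_{k^\perp}u_i\,dx
=-\int_Q(\partial_{k^\perp}\zeta)\cos(2\pi ik\cdot x)\,u_i\,dx\longrightarrow0 .
\]
Finally, $\nu_x$ lies in $K^n$ because the distance from $(T(\nabla U(x),ix),\nabla u_i(x))$ to $K^n$ is $O(1/i)$. This proves the claim for $n+1$.

Set $K_\ell=\bigcap_nK^n$. The claim, applied to linear maps $U$, shows that each $K^n$ has nonempty fibres over $\Omega$, and by compactness so does $K_\ell$. A point of $K_\ell$ has a response lying in $K^n$ for each $n$, and any weak limit of these lies in $K_\ell$.
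\end{proof}

We now let $\ell$ tend to infinity along a subsequence for which $K_\ell$ converges in the Hausdorff metric. The limit $K\subset K^0$ has nonempty fibres over $\Omega$.

\begin{definition}
The \emph{maximal stretch} is the function on $\Omega_0\times(\R^2\setminus\{0\})$ given by
\[
S(N,\xi)=\max\{|M\xi|^2:\ (N,M)\in K\}.
\]
\end{definition}

Since $K$ is compact, $S$ is upper semicontinuous and locally bounded.

\subsection{The equations satisfied by the maximal stretch}

We do not know that $S$ is differentiable, so we state its equations in terms of smooth functions that touch it from above. The gradient $D\Phi(N)$ is viewed as an $m\times2$ matrix.

\begin{proposition}\label{prop:variation}
Let $\varphi$ be a smooth function such that $S-\varphi$ has a local maximum at $(N_0,\xi_0)$. Set $P=\nabla_N\varphi(N_0,\xi_0)$ and $v=\nabla_\xi\varphi(N_0,\xi_0)$. Then $v\cdot\xi_0>0$, and
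\begin{align}
P\xi_0^\perp&=0,\label{eq:first}\\
\Phi(N_0)\,Pv&=(v\cdot\xi_0)\,D\Phi(N_0)v.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Adding $|N-N_0|^2+|\xi-\xi_0|^2$ to $\varphi$ does not change $P$ or $v$. So we may assume that $(N_0,\xi_0)$ is the only maximum of $S-\varphi$ on $C_1\times C_2$, where $C_1\subset\Omega_0$ and $C_2\subset\R^2\setminus\{0\}$ are closed balls centred at $N_0$ and $\xi_0$. Define
\[
H(N,M,\xi)=|M\xi|^2-\varphi(N,\xi).
\]
For large $\ell$, let $(N,M,\xi)$ be a maximum of $H$ subject to $(N,M)\in K_\ell$ and $(N,\xi)\in C_1\times C_2$. We omit the dependence of this point on $\ell$ from the notation. Since $K_\ell\to K$, every limit point maximises $H$ subject to $(N,M)\in K$ and $(N,\xi)\in C_1\times C_2$. Therefore $(N,\xi)\to(N_0,\xi_0)$. In what follows, the implied constants do not depend on $\ell$.

Write
\[
\eta=M\xi,\qquad P_\ell=\nabla_N\varphi(N,\xi),\qquad v_\ell=\nabla_\xi\varphi(N,\xi),
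\]
so that $P_\ell\to P$ and $v_\ell\to v$. The maximum is interior in the variable $\xi$, whence
\begin{equation}\label{eq:v}
v_\ell=2M^T\eta,\qquad v_\ell\cdot\xi=2|\eta|^2,\qquad(\cof M)v_\ell=2\Phi(N)\eta .
\end{equation}
By \eqref{eq:lower} this gives $v\cdot\xi_0>0$.

Let $\nu$ be a response at $(N,M)$ lying in $K_\ell$, and put $N'=N+\nabla w(y)$ and $X=M'-M$. For large $\ell$ we have $N'=T(N,y)\in C_1$. So the function
\[
\Delta=H(N,M,\xi)-H(N',M',\xi)
\]
is nonnegative $\nu$-almost everywhere. Expanding it, we find
\[
\Delta+|X\xi|^2=P_\ell:\nabla w-2\eta\cdot X\xi+O(|\nabla w|^2).
\]
The first two terms on the right have integral zero by (R1) and (R2). Using \eqref{eq:w}, we deduce
\begin{equation}\label{eq:lin1}
\int\big(\Delta+|X\xi|^2\big)\,d\nu=O(\ell^{-3}),\qquad
\int|2\eta\cdot X\xi-P_\ell:\nabla w|\,d\nu=O(\ell^{-3}).
\end{equation}

Next, we estimate the whole matrix $X$. The function $\zeta\mapsto H(N,M,\xi)-H(N',M',\zeta)$ is nonnegative on $C_2$, has bounded $C^2$ norm, and takes the value $\Delta$ at the point $\xi$, which stays away from $\partial C_2$. By Taylor's formula its gradient at $\xi$ is $O(\sqrt\Delta)$. In other words, $2M'^TM'\xi=\nabla_\xi\varphi(N',\xi)+O(\sqrt\Delta)$, and together with \eqref{eq:v} this yields
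\[
|M'^TM'\xi-M^TM\xi|=O(\sqrt\Delta+|\nabla w|).
\]
We also have $\det M'-\det M=\Phi(N')-\Phi(N)=O(|\nabla w|)$. Now every $2\times2$ matrix $M$ with $M\xi\neq0$ satisfies
\[
M\xi^\perp=\frac{(M^TM\xi\cdot\xi^\perp)\,M\xi+|\xi|^2\det M\,(M\xi)^\perp}{|M\xi|^2},
\]
as one sees by pairing both sides with $M\xi$ and with $(M\xi)^\perp$. Applying this to $M$ and $M'$ and using \eqref{eq:lower}, we get $|X|=O(|X\xi|+\sqrt\Delta+|\nabla w|)$. Hence
\begin{equation}\label{eq:X}
\int|X|^2\,d\nu=O(\ell^{-3}).
\end{equation}
Since $\det M'=\det M+\cof M:X+\det X$, expanding the identity $\det M'=\Phi(N')$ now gives
\begin{equation}\label{eq:lin2}
\int|\cof M:X-D\Phi(N):\nabla w|\,d\nu=O(\ell^{-3}).
\end{equation}

We are ready to take Fourier coefficients. Fix $\alpha$ and $j$. By (R1) and (R3), the matrix $2\int\cos(2\pi\alpha k_j\cdot y)X\,d\nu$ annihilates $\theta_j^\perp$, so it equals $b\otimes\theta_j$ for some $b\in\R^2$. By \eqref{eq:X} we have $|b|=O(\ell^{-3/2})$. From \eqref{eq:w}, \eqref{eq:lin1} and \eqref{eq:lin2} we obtain, for $\theta=\theta_j$,
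\begin{equation}\label{eq:fourier}
\begin{aligned}
2(\eta\cdot b)(\theta\cdot\xi)&=\ell^{-2}\,e_\alpha\cdot P_\ell\theta+O(\ell^{-5/2}),\\
b\cdot(\cof M)\theta&=\ell^{-2}\,e_\alpha\cdot D\Phi(N)\theta+O(\ell^{-5/2}).
\end{aligned}
\end{equation}
The main terms are linear in $\theta$, and moving $\theta$ by $O(1/\ell)$ changes each of them by $O(\ell^{-5/2})$. Every unit vector is within $O(1/\ell)$ of some $\pm\theta_j$. Consequently, for \emph{every} unit vector $\theta$ and every $\alpha$ there is a vector $b$ satisfying \eqref{eq:fourier}.

If we take $\theta=\xi^\perp/|\xi|$, the first line of \eqref{eq:fourier} gives $P_\ell\xi^\perp=O(\ell^{-1/2})$. If we take $\theta=v_\ell/|v_\ell|$, then by \eqref{eq:v} the two lines become
\begin{align*}
2(\eta\cdot b)(v_\ell\cdot\xi)&=\ell^{-2}\,e_\alpha\cdot P_\ell v_\ell+O(\ell^{-5/2}),\\
2(\eta\cdot b)\,\Phi(N)&=\ell^{-2}\,e_\alpha\cdot D\Phi(N)v_\ell+O(\ell^{-5/2}).
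\end{align*}
Eliminating $\eta\cdot b$ yields $\Phi(N)P_\ell v_\ell=(v_\ell\cdot\xi)D\Phi(N)v_\ell+O(\ell^{-1/2})$. Letting $\ell\to\infty$ proves \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\subsection{Compatibility of the two equations}

To integrate \eqref{eq:first} we use the following standard fact.

\begin{lemma}\label{lem:transport}
Let $f$ be upper semicontinuous and locally bounded on an open set $G\subset\R^n$, and let $e\in\R^n$. Assume that for every smooth $\varphi$, the derivative $\partial_e\varphi$ vanishes at each local maximum of $f-\varphi$. Then $f$ is constant on every segment in $G$ parallel to $e$.
\end{lemma}

\begin{proof}
Otherwise we can choose affine coordinates $(s,y)\in\R\times\R^{n-1}$, with the $s$-axis parallel to $e$, such that $[0,1]\times\{0\}\subset G$ and $f(0,0)<f(1,0)$. For small $\delta>0$ the cylinder $Z=[0,1+\delta]\times\{|y|\leq\delta\}$ lies in $G$, and $f(0,y)<f(1,0)-\delta$ for $|y|\leq\delta$. Take $\varphi=g(s)+c|y|^2$ with $g'>0$, $g(0)=0$ and $g(1)<\delta$. If $c$ and $g(1+\delta)$ are large enough, then $f-\varphi$ is larger at $(1,0)$ than anywhere on $\partial Z$. So it has a maximum in the interior of $Z$, and $\partial_s\varphi>0$ there, a contradiction.
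\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
We use $(\xi,N\xi,N\xi^\perp)$ as coordinates on $\Omega_0\times(\R^2\setminus\{0\})$. Equation~\eqref{eq:first} says that a function touching $S$ from above has zero derivative with respect to the last block of coordinates. The sets $\{N\in\Omega_0:N\xi=p\}$ are convex, so Lemma~\ref{lem:transport} gives
\[
S(N,\xi)=s(\xi,N\xi)
\]
for a function $s$ on the open set $\{(\xi,N\xi):\xi\neq0,\ N\in\Omega_0\}$ of $\R^2\times\R^m$. This function is again upper semicontinuous and locally bounded.

There is a smooth function $\psi$ such that $s-\psi$ has a local maximum at some point $z=(\xi,p)$: take for $\psi$ a large multiple of the squared distance from any point of the domain. Let $\gamma$ be the differential of $\psi$ at $z$, and write $\gamma(x,a)=\gamma_1\cdot x+q\cdot a$.

Let $N$ be \emph{any} element of $\Omega_0$ with $N\xi=p$. The function $(N',\xi')\mapsto\psi(\xi',N'\xi')$ touches $S$ from above at $(N,\xi)$, with
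\[
P=q\otimes\xi,\qquad v=\gamma_1+N^Tq .
\]
Note that $v\cdot x=\gamma(x,Nx)$ for all $x\in\R^2$. By Proposition~\ref{prop:variation} we have $\gamma(z)=v\cdot\xi>0$, and \eqref{eq:second} becomes
\begin{equation}\label{eq:key}
\Phi(N)\,q=D\Phi(N)v .
\end{equation}

We translate this into a statement about the $2$-form $\omega$ that corresponds to $\Phi$. Choose $\zeta\in\R^2$ with $v\cdot\zeta=0$ and $\det(\xi,\zeta)=1$, and put $z'=(\zeta,N\zeta)$. Then $\Phi(N)=\omega(z,z')$, and $z'$ spans the intersection of the graph of $N$ with $\ker\gamma$. Adding $a\otimes v$ to $N$ leaves $z'$ fixed and adds $\gamma(z)(0,a)$ to $z$. Therefore
\[
a\cdot D\Phi(N)v=\gamma(z)\,\omega\big((0,a),z'\big),
\]
and \eqref{eq:key} says that the identity
\[
\omega(z,z')\,\gamma(y)=\gamma(z)\,\omega(y,z')
\]
holds for all $y\in\{0\}\times\R^m$. It also holds for $y=z$ and for $y=z'$, hence for all $y\in\R^2\times\R^m$. In particular $\omega(y,z')=0$ for all $y\in\ker\gamma$.

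As $N$ varies, its graph ranges over a nonempty open set of planes through $z$. Since $\gamma(z)\neq0$, the line $\R z'$ ranges over a nonempty open set of lines in $\ker\gamma$, and these lines span $\ker\gamma$. We conclude that $\omega$ vanishes on the hyperplane $\ker\gamma$. So $\omega$ is the wedge product of $\gamma$ with a linear form.
\end{proof}

\begin{remark}
For $m=2$ and $\Phi(N)=1+\tr N$ the last step is a short computation. Equation~\eqref{eq:key} reads $(1+\tr N)q=\gamma_1+N^Tq$, and pairing it with $\xi$ gives $q\cdot\xi\neq0$. Differentiating it in the direction $\xi^\perp\otimes\xi^\perp$, which preserves $N\xi$, shows that $q$ is parallel to $\xi^\perp$. This is a contradiction.
\end{remark}

\section{The Jacobian equation in higher dimension}\label{s:higher}

In this section we fix $d\geq3$ and extend Proposition~\ref{prop:plane} to $\R^d$. We write $x=(x',x'')\in\R^2\times\R^{d-2}$, and correspondingly $Q=Q'\times Q''$, $N=(N',N'')$ and $\nabla=(\nabla',\nabla'')$.

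Even if the right hand side of \eqref{eq:jac} depends only on $x'$, a solution need not be affine in $x''$. The next lemma shows that uniform solvability provides solutions that are.

\begin{lemma}\label{lem:reduce}
Let $\Phi$ be a null Lagrangian that is uniformly solvable for the determinant on $\Omega\subset\R^{m\times d}$, and let $(N_0',N_0'')\in\Omega$. Then the null Lagrangian $\Phi'(N')=\Phi(N',N_0'')$ on $\R^{m\times2}$ is uniformly solvable for the determinant on some ball.
\end{lemma}

\begin{proof}
Choose a ball $\Omega'$ with $\Omega'\times\{N_0''\}\subset\Omega$. In this proof, admissible maps are maps $\R^2\to\R^m$ that are admissible for $\Omega'$, and a solution for such a map $U$ is a solution $u\colon Q\to\R^d$ for $U(x')+N_0''x''$. Let $\mu(U)$ be the least value of $\operatorname{ess\,sup}|\nabla''u|$ over all solutions for $U$; it is attained by (N2). Let $\mu<\infty$ be the supremum of $\mu(U)$ over all admissible $U$.

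Fix an admissible $V$ and $\eps>0$, and choose an admissible $U$ with $\mu(U)>\mu-\eps$. The gradients of $U$ and $V$ lie in a closed ball contained in $\Omega'$. Divide $Q'$ into $j^2$ equal squares, and use Lemma~\ref{lem:insert} to insert a copy of $V$ into $U$ inside each of them. We obtain admissible maps $U_j$ that converge uniformly to $U$, such that each of the $j^2$ squares contains a smaller square of side $s_j$ on which $U_j$ is a rescaled copy of $V|_{Q'}$.

Let $u_j$ be a solution for $U_j$ with $|\nabla''u_j|\leq\mu$. Along a subsequence, $u_j$ converges uniformly to a solution $u$ for $U$. By the choice of $U$, there is a point $x\in Q$ at which $u$ is differentiable and $|\nabla''u(x)|>\mu-\eps$.

Let $C'\times C''$ be a small cube centred at $x$. For any square $R\subset C'$, the mean of a column of $\nabla''u_j$ over $R\times C''$ is an average of difference quotients of $u_j$ between two opposite faces of the cube. If we first take the cube small and then $j$ large, the mean of $\nabla''u_j$ is therefore within $\eps$ of $\nabla''u(x)$, \emph{however small $R$ is}. Choose for $R$ one of the squares of side $s_j$ that carry a copy of $V$, and call this mean $b$. Since $|\nabla''u_j|\leq\mu$ and $|b|>\mu-2\eps$, the mean of $|\nabla''u_j-b|^2$ over $R\times C''$ is at most
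\[
\mu^2-|b|^2\leq4\mu\eps .
\]
For large $j$, at least half of $C''$ can be filled with disjoint cubes of side $s_j$. On the product of $R$ with one of them, the mean of $|\nabla''u_j-b|^2$ is at most $8\mu\eps$. Rescaling this product to $Q$, we obtain a solution $v_\eps$ for $V$ and a matrix $b_\eps$ with $|b_\eps|\leq\mu$ and
\[
\int_Q|\nabla''v_\eps-b_\eps|^2\leq8\mu\eps .
\]

Letting $\eps\to0$ along a subsequence gives a solution for $V$ of the form $v(x')+bx''$. The $2$-form $\det(\,\cdot\,,\,\cdot\,,b)$ on $\R^d$ is the pull-back of the area form by a linear map $\pi\colon\R^d\to\R^2$. As the columns of $b$ have length at most $L$, we can take $\|\pi\|^2\leq L^{d-2}$. Then $\pi\circ v$ is an $L^{d/2}$-Lipschitz map $Q'\to\R^2$ with Jacobian $\Phi'(\nabla V)$.
\end{proof}

The following form of the Pl\"ucker relations is well known, see \cite{em}. We include the short proof.

\begin{lemma}\label{lem:plucker}
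Let $\omega$ be an alternating $d$-form on a finite dimensional real vector space. If the $2$-form $\beta=\omega(\,\cdot\,,\,\cdot\,,z_3,\dots,z_d)$ satisfies $\beta\wedge\beta=0$ for all $z_3,\dots,z_d$, then $\omega$ is a wedge product of linear forms.
\end{lemma}

\begin{proof}
We may assume that $\omega(y_1,\dots,y_d)\neq0$ for some vectors $y_i$. Let $F$ be the space of vectors $f$ such that $\omega$ vanishes when any one of the $y_i$ is replaced by $f$. It is a complement to the span of the $y_i$. It suffices to prove that $\omega$ vanishes whenever one of its arguments is in $F$.

If not, let $r\geq1$ be minimal such that $\omega$ is nonzero on $r$ elements of $F$ and $d-r$ of the $y_i$. Then $r\geq2$, and after relabelling we have $\omega(f_1,\dots,f_r,y_{r+1},\dots,y_d)\neq0$ with $f_i\in F$. Put $z_i=y_i+f_i$ for $3\leq i\leq r$ and $z_i=y_i$ for $i>r$. By the minimality of $r$ we have $\beta(y_1,y_2)\neq0$, $\beta(f_1,f_2)\neq0$, and $\beta(y_i,f_j)=0$ for $i,j\in\{1,2\}$. Hence $\beta\wedge\beta\neq0$.
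\end{proof}

\begin{corollary}\label{cor:det}
For every $d\geq2$, a null Lagrangian on $\R^{m\times d}$ that is uniformly solvable for the determinant on some ball $\Omega$ is decomposable.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:plane} we may assume $d\geq3$. Let $\omega$ be the associated form. For $N_0\in\Omega$ put $z_i=(e_i,N_0e_i)$ and $\beta=\omega(\,\cdot\,,\,\cdot\,,z_3,\dots,z_d)$. The function $\Phi'$ of Lemma~\ref{lem:reduce} corresponds to the restriction of $\beta$ to $\R^2\times\{0\}\times\R^m$, which is therefore decomposable by Proposition~\ref{prop:plane}. This subspace is a complement to the span of $z_3,\dots,z_d$, and the latter lies in the kernel of $\beta$. So $\beta\wedge\beta=0$.

By Remark~\ref{rem:rotation}, the same holds whenever $z_3,\dots,z_d$ span the graph of some $N_0\in\Omega$ over some $(d-2)$-dimensional subspace of $\R^d$. Such tuples form a nonempty open set, and the condition $\beta\wedge\beta=0$ is polynomial, so it holds for all tuples. We conclude by Lemma~\ref{lem:plucker}.
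\end{proof}

\section{The divergence equation}\label{s:div}

In this section we prove the analogue of Corollary~\ref{cor:det} for the trace. Here the relevant directions of oscillation do not depend on the solution, so they can be treated one at a time.

\begin{proposition}\label{prop:trace}
For every $d\geq2$, a null Lagrangian $\Phi$ on $\R^{m\times d}$ that is uniformly solvable for the trace on some ball $\Omega$ is affine.
\end{proposition}

\begin{proof}
Fix $k\in\{1,\dots,d\}$, and write $u^k$ for the $k$th component of a map $u$. For $N\in\Omega$, let $h(N)$ be the least number with the following property: for every admissible $U$ and every open set $G\subset Q$ on which $\nabla U=N$, there is a solution $u$ for $U$ with $\partial_ku^k\leq h(N)$ on $G$. The least such number exists by compactness, and $|h(N)|\leq L$. We claim that for $N$ and $N'=N+a\otimes e_j$ in $\Omega$ we have
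\begin{equation}\label{eq:h}
h(N')-h(N)=\begin{cases}0&\text{if }j\neq k,\\ \Phi(N')-\Phi(N)&\text{if }j=k.\end{cases}
\end{equation}
By symmetry it is enough to prove the inequality $\geq$.

Let $U$ and $G$ be as in the definition of $h(N)$. Choose $\eps>0$ with $N-\eps\,a\otimes e_j\in\Omega$, and a smooth $1$-periodic function $g$ with $-\eps\leq g'\leq1$ and $g'=1$ on an open interval $I$. Let $G_1$ be an open set with compact closure in $G$, and let $\zeta\in C_c^\infty(G,[0,1])$ be equal to $1$ on $G_1$. The maps
\[
U_i(x)=U(x)+\frac1i\,\zeta(x)\,g(ix_j)\,a
\]
are admissible for large $i$, and $\nabla U_i=N'$ on the open set $G^i=G_1\cap\{ix_j\in I+\Z\}$. Choose solutions $u_i$ for $U_i$ with $\partial_ku_i^k\leq h(N')$ on $G^i$. A subsequence converges uniformly to a solution $u$ for $U$.

Let $\beta\geq0$ be a smooth $1$-periodic function with mean $1$ and support in $I+\Z$. For $n\neq j$ and $\psi\in C_c^\infty(G_1)$ we have
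\[
\int\psi\,\beta(ix_j)\,\partial_nu_i=-\int(\partial_n\psi)\,\beta(ix_j)\,u_i\longrightarrow\int\psi\,\partial_nu .
\]
So a linear inequality among the derivatives $\partial_nu_i$ with $n\neq j$ that holds on $G^i$ for all $i$ holds for $u$ on $G_1$. If $j\neq k$, this gives $\partial_ku^k\leq h(N')$ on $G_1$. If $j=k$, we apply it to
\[
\sum_{n\neq k}\partial_nu_i^n=\Phi(N')-\partial_ku_i^k\geq\Phi(N')-h(N')
\]
and obtain $\partial_ku^k\leq h(N')-\Phi(N')+\Phi(N)$ on $G_1$. Letting $G_1$ exhaust $G$ and passing to the limit once more proves \eqref{eq:h}.

Thus $\Phi=h-(h-\Phi)$, where $h$ depends only on the $k$th column of $N$, and $h-\Phi$ does not depend on that column. It follows that $D^2\Phi(a\otimes e_k,a'\otimes e_j)=0$ on $\Omega$ for $j\neq k$. This also holds for $j=k$, because minors are affine in each column. As $k$ is arbitrary, the polynomial $\Phi$ is affine.
\end{proof}

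\section{Classification of uniformly solvable functions}

In this section we drop the assumption that $\Phi$ is a null Lagrangian, and we deduce the results stated in the introduction.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\Omega\subset\R^{m\times d}$ be a ball, and let $\Phi\colon\Omega\to\R$ be continuous.
\begin{enumerate}
\item The function $\Phi$ is uniformly solvable for the determinant on $\Omega$ if and only if $\Phi(N)=\det(B+AN)$ on $\Omega$ for some constant matrices $A$ and $B$.
\item The function $\Phi$ is uniformly solvable for the trace on $\Omega$ if and only if it is affine on $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
An affine function can be written as $\tr(B+AN)$. So in both cases the condition is sufficient, as we can take $u(x)=Bx+AU(x)$.

Conversely, let $\Phi$ be uniformly solvable for $\Psi$ with constant $L$. By Corollary~\ref{cor:det} and Proposition~\ref{prop:trace}, it only remains to show that $\Phi$ is the restriction of a null Lagrangian.

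Suppose that $N\pm a\otimes\theta\in\Omega$ and $\Phi(N+a\otimes\theta)+\Phi(N-a\otimes\theta)\neq2\Phi(N)$. Then there is a smooth $1$-periodic function $g$ with $|g'|\leq1$ such that the continuous function
\[
F(s)=\int_0^1\Phi\big(N+s\,g'(y)\,a\otimes\theta\big)\,dy,\qquad0\leq s\leq1,
\]
satisfies $F(1)\neq F(0)$. For $s\in C_c^\infty(Q,[0,1])$, the maps $U_i(x)=Nx+i^{-1}s(x)g(i\theta\cdot x)a$ are admissible for large $i$, and $\Phi(\nabla U_i)\to F\circ s$ weakly$^*$. Hence $F\circ s\in\mathcal R_L$. By approximation, $\mathcal R_L$ contains all step functions with values in the interval $J=F([0,1])$, and then all continuous functions on $\overline Q$ with values in $J$.

Let $c\neq0$ be an interior point of $J$. We have shown that the null Lagrangians $c+\tr$ and $c+\det$ are uniformly solvable for $\Psi$ on a small ball around the origin of $\R^{d\times d}$. The first is not decomposable by Example~\ref{ex:nondec}, and the second is not affine. This contradicts Corollary~\ref{cor:det} if $\Psi=\det$, and Proposition~\ref{prop:trace} if $\Psi=\tr$.

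Therefore $\Phi$ is affine on all segments in $\Omega$ whose direction has rank $1$. In particular it is affine in each entry, so it is the restriction of a polynomial. This polynomial satisfies $D^2\Phi(a\otimes\theta,a\otimes\theta)=0$ on $\Omega$, hence everywhere, and it is a null Lagrangian by (N1).
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:baire} gives the generic statement.

\begin{corollary}\label{cor:generic}
Let $d\geq2$, let $\Psi$ be the determinant or the trace, and let $\Phi\colon\R^{m\times d}\to\R$ be continuous. Assume that there is no ball on which $\Phi$ has the form $\Psi(B+AN)$. Then for a residual set of maps $U\in C^1(\overline Q,\R^m)$, the equation $\Psi(\nabla u)=\Phi(\nabla U)$ has no Lipschitz solution on any nonempty open subset of $Q$.
\end{corollary}

We can now separate the Jacobian equation from its linearisation.

\begin{corollary}\label{cor:main}
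Let $d\geq2$ and $\eps>0$. There is a compactly supported $C^1$ vector field $V$ on $\R^d$ with $\|V\|_{C^1}<\eps$, such that $U(x)=x+V(x)$ is a diffeomorphism of $\R^d$ and
\begin{enumerate}
\item the function $1+\dv V$ is not the Jacobian of any Lipschitz map,
\item the function $\det\nabla U$ is not the divergence of any Lipschitz vector field,
\item for every rational $t\in(0,1)$, the function $(1-t)+t\det\nabla U$ is not the Jacobian of any Lipschitz map.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:generic} to the pairs $(\Psi,\Phi)$ given by
\[
\big(\det,\ 1+\tr N\big),\qquad\big(\tr,\ \det(I+N)\big),\qquad\big(\det,\ 1-t+t\det(I+N)\big).
\]
These functions are polynomials, so the hypothesis may be checked on all of $\R^{d\times d}$. It is clear for the second pair. For the others it follows from Example~\ref{ex:nondec}, since decomposability is preserved by translating $N$ and by multiplying $\Phi$ by a constant.

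The intersection of the countably many residual sets so obtained contains maps $V_0$ of arbitrarily small $C^1$ norm. Fix $\zeta\in C_c^\infty(Q)$ equal to $1$ on a nonempty open set, and put $V=\zeta V_0$. None of the equations has a Lipschitz solution on that open set. If $V_0$ is small enough, then $\|V\|_{C^1}<\eps$ and $x+V(x)$ is a diffeomorphism.
\end{proof}

We end with two comments on this result.

\begin{remark}
Moser's construction follows the segment of densities $(1-t)+tf$ from $t=0$ to $t=1$. Part (3) of Corollary~\ref{cor:main} shows that this segment can leave the set of Jacobians of Lipschitz maps at a dense set of times, even when $f$ is itself the Jacobian of a $C^1$ diffeomorphism close to the identity.
\end{remark}

\begin{remark}
If a Lipschitz field $V$ takes its values in a fixed line, then $1+\dv V$ is the Jacobian of $x+V(x)$. Two directions are already too many. Indeed, for $m=2$ the function $1+N_{11}+N_{22}$ is not decomposable, by the argument of Example~\ref{ex:nondec}. So for every $d\geq2$, Corollary~\ref{cor:generic} provides $C^1$ functions $V^1$ and $V^2$ such that $1+\partial_1V^1+\partial_2V^2$ is not the Jacobian of a Lipschitz map.

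Our arguments rely on compactness. They give no rate at which the Lipschitz constants of solutions must grow when $V$ is approximated by smooth fields.
\end{remark}

\end{document}
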